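\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Strict and Finite Length Unimodality\\ for Bounded Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(n,d,w)$ and $L(n,d,w)$ be the maximum sizes of binary codes of length $n$ and distance $d$ whose words have weight exactly $w$ and at most $w$, respectively. For $w\le v\le n/2$ it is known that $L(n,d,w)$ exceeds $A(n,d,v)$ by at most a polynomial factor, so that the rate of constant weight codes is unimodal in the weight. This result is strengthened in two ways. First, for every relative distance $\delta$, the rate is shown to increase \emph{strictly} from the Johnson radius up to relative weight $\max\{1/4,\,1/2-h(\delta)\}$, where $h$ is the binary entropy. Second, for $w\le(1/4-\eps)n$ and every $d$, the polynomial factor is replaced by a constant, which tends to $1$ exponentially fast in $v-w$. For unrestricted $w$ it is replaced by $O(d+n/(n-2w+\sqrt n))$, in which the second term is best possible.
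\end{abstract}

\begin{IEEEkeywords}
Constant weight codes, heavy weight codes, Knuth balancing, ballot theorem
\end{IEEEkeywords}

\section{Introduction}

Let $A(n,d)$ be the maximum size of a binary code of length $n$ and minimum distance at least $d$. Asking that all codewords have weight exactly $w$, at most $w$, or at least $w$ gives the functions $A(n,d,w)$, $L(n,d,w)$, and $B(n,d,w)=L(n,d,n-w)$. The function $L$ is the worst case list size at decoding radius $w$ (see \cite{CGJLY} for exact values at small radii), while $B$ originates in asynchronous communication \cite{CST}. We write $a(\delta)$, $a(\delta,\omega)$ and $b(\delta,\omega)$ for the exponents of $A(n,d)$, $A(n,d,w)$ and $B(n,d,w)$ when $d/n\to\delta$ and $w/n\to\omega$.

MacWilliams and Sloane \cite{MS} asked whether $A(n,d,w)$ is nondecreasing in $w$ for $w\le n/2$. \"Osterg\aa rd \cite{O} found the counterexample $A(15,6,6)=70>69=A(15,6,7)$. Bachoc, Chandar, Cohen, Sol\'e and Tchamkerten \cite{BCCST} proved the asymptotic version: $a(\delta,\cdot)$ is nondecreasing on $[0,1/2]$, and hence $b(\delta,\omega)=a(\delta,\omega)$ for $\omega\ge1/2$. Up to rounding, their argument gives
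\begin{equation}\label{old}
L(n,d,w)\le (w+1)(n+1)^2A(n,d,v),\qquad w\le v\le n/2 .
\end{equation}
It averages over translations, as does an inequality of Levenshtein \cite{Lev}; see also \cite{Sam}. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii \cite{ABCR} recently extended the monotonicity to nonbinary and constant composition codes. These arguments move the whole code by one isometry. This cannot increase the rate. Moreover, if $w/n$ and $v/n$ have distinct limits in $(0,1/2]$, an isometry takes only a vanishing proportion of the words of weight $w$ to weight $v$.

Here we translate different codewords by different vectors. Our first result (Theorem~\ref{strict} and Corollary~\ref{corstrict}) is that $a(\delta,\omega)$, once positive, is \emph{strictly} increasing for $\omega\le\max\{1/4,1/2-h(\delta)\}$, and is never constant on an interval longer than $\delta$ in $[0,1/2]$. Our second result (Theorem~\ref{quarter}) removes the polynomial factor from \eqref{old} when $w\le(1/4-\eps)n$:
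\[
L(n,d,w)\le\bigl(1+K_\eps e^{-\kappa_\eps(v-w)}\bigr)A(n,d,v)\qquad\text{for all $d$ and all } w\le v\le n/2 .
\]
It also gives $L(n,d,w)\sim A(n,d,w)$, uniformly in $d$, when $w=o(n)$. Our third result (Theorem~\ref{all}) has no restriction on the parameters, and reduces the factor in \eqref{old} to $O(d+n/(n-2w+\sqrt n))$. We do not prove strict monotonicity all the way to $\omega=1/2$, nor that the term $d$ can always be dropped.

The finite length results use Knuth's idea of adjusting the weight of a word by complementing a prefix \cite{K}, which was adapted to other target weights in \cite{SI}. Earlier error correcting versions append an encoding of the prefix length \cite{WIF}, or place the translation vectors inside a linear code \cite{MRV}. We show that on sparse words prefix complementation often preserves the distance with no added coordinates. Maps between Hamming spaces that keep distant words apart are studied in general in \cite{P}.

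Section~\ref{elem} collects the elementary tools. Section~\ref{asym} treats the exponents and Section~\ref{finite} the finite length bounds. Section~\ref{concl} discusses what is left open.

\section{Elementary bounds}\label{elem}

Throughout, $d\ge1$ and words are added modulo $2$. For a set $I$ of coordinates, $\one_I$ is its indicator vector. The \emph{excess} $Z_I(x)$ is the number of zeros minus the number of ones of $x$ in $I$. Thus
\begin{equation}\label{wt}
\wt(x+\one_I)=\wt(x)+Z_I(x).
\end{equation}
The word $x+y$ has at most as many ones in $I$ as $x$ and $y$ have together. Applying \eqref{wt} to $x+y$ therefore gives
\begin{equation}\label{near}
\dist(x+\one_I,y)\ge \dist(x,y)+Z_I(x)+Z_I(y)-|I|.
\end{equation}
Counting only the positions of $I$ where $x$ and $y$ both vanish gives
\begin{equation}\label{far}
\dist(x+\one_I,y)\ge \tfrac12\bigl(Z_I(x)+Z_I(y)\bigr).
\end{equation}

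Let $x$ be uniform among the words of length $n$ and weight $u$, and let $\beta=1-2u/n$. Hoeffding's inequality for sampling without replacement \cite{H} states that, for nonempty $I$ and $t\ge0$,
\begin{equation}\label{hoef}
\Pr\bigl[Z_I(x)\le\beta|I|-t\bigr]\le e^{-t^2/(2|I|)},\qquad
\Pr\bigl[Z_I(x)\ge\beta|I|+t\bigr]\le e^{-t^2/(2|I|)}.
\end{equation}
A random permutation of the coordinates makes each word of a code $C$ uniform in its weight class. So if a property has probability at least $p$ in every weight class that meets $C$, we may assume that at least $p|C|$ codewords have it. We refer to this step as \emph{averaging}.

Write $(i,j]=\{i+1,\dots,j\}$ and $x^{(\ell)}=x+\one_{(0,\ell]}$. Given a target weight $v$, call $\ell\in\{0,\dots,n\}$ an \emph{index} of $x$ if $\wt(x^{(\ell)})=v$. The nonempty intervals $(\ell,j]$ and $(j,\ell]$ inside $(0,n]$ are called \emph{adjacent} to $\ell$. By \eqref{wt}, the interval between two indices of a word has excess $0$. For $\ell\le\ell'$ we have
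\[
\dist(x^{(\ell)},y^{(\ell')})=\dist(x+\one_{(\ell,\ell']},y).
\]
As Knuth observed, $\wt(x^{(\ell)})$ moves from $\wt(x)$ to $n-\wt(x)$ in unit steps, so $x$ has an index whenever $\wt(x)\le v\le n-\wt(x)$. Keeping the codewords with the most frequent index shows that
\begin{equation}\label{knuth}
L(n,d,w)\le(n+1)A(n,d,v),\qquad w\le v\le n-w .
\end{equation}

The next bound says that a code of small weight can be made shorter at no cost in distance and almost no cost in size.

\begin{prop}\label{compress}
Let $0<\eps\le1/4$ and $w\le(1/4-\eps)n$. Let $s\ge1$ be an integer, put $m=\lceil16s/\eps^2\rceil$, and assume $m+s\le n$. Then
\[
L(n-s,d,w+m)\ge(1-e^{-s})\,L(n,d,w).
\]
\end{prop}

\begin{IEEEproof}
There is a linear map $G:\mathbb F_2^s\to\mathbb F_2^m$ that sends all nonzero vectors to vectors of weight at least $m/4$, since a random linear map fails with probability at most $2^se^{-m/8}<1$. Pad its values with zeros to length $n-s$. Split each word as $x=(x',x'')$, with $x'$ of length $s$, and set
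\[
f(x)=x''+Gx' .
\]
Clearly $\wt(f(x))\le\wt(x)+m$.

Call $x$ \emph{light} if $Z_I(x'')\ge(1/2+\eps)|I|$ whenever $I$ is the support of a nonzero value of $G$. Words of weight at most $w$ have $\beta\ge1/2+2\eps$. By \eqref{hoef}, such a word fails to be light with probability at most $2^se^{-\eps^2m/8}\le e^{-s}$. By averaging, it is enough to prove that $\dist(f(x),f(y))\ge\dist(x,y)$ for light $x$ and $y$.

If $x'=y'$, equality holds. Otherwise let $I$ be the support of $G(x'+y')$. By \eqref{near},
\[
\dist(f(x),f(y))\ge\dist(x'',y'')+2\eps|I|\ge\dist(x,y)-s+\eps m/2\ge\dist(x,y).
\]
\end{IEEEproof}

\section{Asymptotics}\label{asym}

We write $\log$ for the logarithm to base $2$, $h$ for the binary entropy, and
$D(p\|\omega)=p\log\frac p\omega+(1-p)\log\frac{1-p}{1-\omega}$. As in \cite{BCCST},
\[
a(\delta,\omega)=\limsup_{n\to\infty}\frac1n\log A(n,\lfloor\delta n\rfloor,\lfloor\omega n\rfloor),
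\]
and likewise for $a(\delta)$ and $b(\delta,\omega)$. For $\omega\le1/2$, inequality \eqref{knuth} allows us to replace $A$ by $L$ in this formula, that is, $b(\delta,1-\omega)=a(\delta,\omega)$. Let $0<\delta<1/2$, and let $J(\delta)=(1-\sqrt{1-2\delta})/2$ be the Johnson radius. The Johnson and Gilbert bounds show that, for $\omega\le1/2$, we have $a(\delta,\omega)>0$ exactly when $\omega>J(\delta)$. The Elias--Bassalygo inequality gives $a(\delta,1/2)=a(\delta)$.

\begin{thm}\label{strict}
Let $0<\delta<1/2$ and $0\le\omega<\omega'\le1/2$.
\begin{enumerate}
\item If $\omega<1/4$, then
\[
a(\delta,\omega)\le\Bigl(1-\tfrac1{17}\bigl(\tfrac14-\omega\bigr)^2(\omega'-\omega)\Bigr)\,a(\delta,\omega').
\]
\item If $a(\delta,\omega)>D(\delta/2\,\|\,\omega)$, then $a(\delta,\omega)<a(\delta,\omega')$.
\item If $\omega'-\omega>\delta$, then $a(\delta,\omega)<a(\delta,\omega')$.
\end{enumerate}
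\end{thm}

\begin{cor}\label{corstrict}
Let $0<\delta<1/2$ and $\omega^*=\max\{1/4,1/2-h(\delta)\}$. Then $a(\delta,\omega)$ is strictly increasing for $J(\delta)\le\omega\le\omega^*$, and $b(\delta,\omega)$ is strictly decreasing for $1-\omega^*\le\omega\le1-J(\delta)$. Moreover, $b(\delta,\omega)<a(\delta)$ for all $\omega>\min\{3/4,1/2+\delta\}$.
\end{cor}

\begin{IEEEproof}[Proof of Corollary~\ref{corstrict}]
Let $J(\delta)\le\omega<\omega'\le\omega^*$. Since $a(\delta,\omega')>0$, part 1) settles the case $\omega<1/4$. Otherwise $1/4\le\omega<1/2-h(\delta)$, and so $\delta\le h(\delta)/2\le1/8$. The Gilbert bound gives $a(\delta,\omega)\ge h(\omega)-h(\delta)$, whence
\begin{align*}
a(\delta,\omega)-D(\delta/2\,\|\,\omega)
&\ge h(\delta/2)+\Bigl(\omega-\frac\delta2\Bigr)\log\frac{1-\omega}{\omega}-h(\delta)\\
&\ge\frac3{16}\cdot\frac4{\ln2}\Bigl(\frac12-\omega\Bigr)-h(\delta)>0 .
\end{align*}
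Thus part 2) applies. The monotonicity of $b$ follows by complementation. For the last claim, take $\omega'=1/2$ in parts 1) and 3).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{strict}]
Let $n$ be large, $d=\lfloor\delta n\rfloor$ and $w=\lfloor\omega n\rfloor$, and let $C$ attain $A(n,d,w)$. In each part we fix $\tau\in[0,1)$ and a real number $\eta$, and put $s=\lfloor\tau n\rfloor$ and $n'=n-s$. We then build a code of length $n'$, distance at least $\lfloor\delta n'\rfloor$, weights at most $\omega'n'$, and size at least $2^{-\eta n-o(n)}|C|$. Taking upper limits yields
\begin{equation}\label{transfer}
(1-\tau)\,a(\delta,\omega')\ge a(\delta,\omega)-\eta .
\end{equation}

1) Apply Proposition~\ref{compress} with $\eps=1/4-\omega$ and $\tau=\eps^2(\omega'-\omega)/17$. For large $n$ we have $m+s\le n$, and
\[
\frac{w+m}{n}\longrightarrow\omega'-\frac{\omega'-\omega}{17}<\omega'(1-\tau).
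\]
So \eqref{transfer} holds with $\eta=0$.

2) Here $\omega>0$. Let $p=\delta/2$, and take $\tau>0$ so small that $\omega_\tau=(\omega-p\tau)/(1-\tau)$ lies in $(0,\omega')$. Keep the codewords with exactly $i=\lfloor ps\rfloor$ ones in the first $s$ coordinates, and delete these coordinates. The new distance is at least $d-2i\ge\lfloor\delta n'\rfloor$, and the new relative weight tends to $\omega_\tau$. By averaging we keep a proportion at least $\binom si\binom{n-s}{w-i}/\binom nw$. Hence \eqref{transfer} holds with
\[
\eta=\tau D(p\|\omega)+(1-\tau)D(\omega_\tau\|\omega)=\tau D(p\|\omega)+O(\tau^2).
\]
For small $\tau$ this is less than $\tau a(\delta,\omega)$, which proves the claim.

3) Let $\beta=1-2\omega$. Choose $\theta,\xi>0$ with
\[
\delta<\theta(\beta-\xi)<\theta(\beta+\xi)<\omega'-\omega .
\]
As $\omega'-\omega\le\beta/2$, we have $\theta<1/2$, that is, $\theta<2\theta(1-\theta)$. For every small $\gamma>0$, the Gilbert bound for constant weight codes therefore provides a set $T$ of $\lceil2^{\gamma n}\rceil$ words of weight $\lceil\theta n\rceil$ at mutual distance at least $\theta n$.

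Keep $x\in C$ if $(\beta-\xi)|I|\le Z_I(x)\le(\beta+\xi)|I|$ whenever $I$ is the support of a word of $T$, or of a sum of two distinct words of $T$. By \eqref{hoef} the failure probability is at most $2|T|^2e^{-\xi^2\theta n/8}$, which tends to $0$ if $\gamma$ is small. By averaging we keep at least half of $C$. Now form all sums $x+t$ with $x$ kept and $t\in T$. By \eqref{wt} their weights are at most $\omega'n$. Two sums with the same $t$ are at distance at least $d$. By \eqref{far}, two sums with different $t$ are at distance at least $(\beta-\xi)\theta n\ge d$. So \eqref{transfer} holds with $\tau=0$ and $\eta=-\gamma$.
\end{IEEEproof}

\section{Upper bounds on $L(n,d,w)$ in finite length}\label{finite}

We now improve on \eqref{knuth}. Since $A(n,d,w)\le L(n,d,w)$, each bound below also compares constant weight codes of two different weights.

\begin{thm}\label{quarter}
\begin{enumerate}
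\item If $w<n/4$ and $w\le v\le n-w$, then for all $d$,
\begin{equation}\label{ballotbound}
A(n,d,v)\ge\Bigl(\Bigl(1-\frac{4w}n\Bigr)^2-\frac6n\Bigr)L(n,d,w)
\end{equation}
and
\begin{equation}\label{constant}
L(n,d,w)\le\frac{9}{(1-4w/n)^2}\,A(n,d,v).
\end{equation}
\item For each $0<\eps\le1/4$ there are $K_\eps,\kappa_\eps>0$ such that, for all $n$, $d$, $w\le(1/4-\eps)n$ and $w\le v\le n/2$,
\[
L(n,d,w)\le\bigl(1+K_\eps e^{-\kappa_\eps(v-w)}\bigr)A(n,d,v).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{all}
Let $\lambda=n/(n-2w+\sqrt n)$. There is an absolute constant $K$ such that, for all $n$, $d$ and $w\le v\le n-w$,
\[
L(n,d,w)\le K(d+\lambda)\,A(n,d,v).
\]
On the other hand, $L(n,2,w)\ge\lambda A(n,2,w)/8$ for all $w\le n/2$.
\end{thm}

\begin{cor}\label{corfinite}
If $w=o(n)$, then $B(n,d,n-w)=L(n,d,w)=(1+o(1))A(n,d,w)$ as $n\to\infty$, uniformly in $d$. Also, for each $0<\eps\le1/4$ there is $K'_\eps$ such that
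\[
A(n,d,w)\le L(n,d,w)\le A(n,d,v)
\]
whenever $w\le(1/4-\eps)n$, $v\le n/2$ and $v-w\ge K'_\eps\log(2A(n,d,v))$.
\end{cor}

\begin{IEEEproof}[Proof of Corollary~\ref{corfinite}]
The first claim is \eqref{ballotbound} with $v=w$. For the second, part 2) of Theorem~\ref{quarter} gives $L(n,d,w)<A(n,d,v)+1$ if $K'_\eps$ is large enough, and both sides are integers.
\end{IEEEproof}

\subsection{Counting indices}

In this subsection $x$ is uniform among the words of length $n$ and weight $u\le n/2$. We put $N=n-2u$ and $\beta=N/n$. Note that $\ell$ is an index exactly when $Z_{(0,\ell]}(x)=v-u$.

Let $Q=\sqrt{1-4z}$, and let $F=(1-Q)/(2z)$ be the Catalan series, so that $F=1+zF^2$ and $Q=1-2zF$. We use the classical identity \cite[Section 5.4]{GKP}
\begin{equation}\label{gf}
\sum_{i\ge0}\binom{k+2i}{i}z^i=\frac{F^k}{Q},\qquad k\ge0 .
\end{equation}

\begin{lem}\label{visits}
Let $E=\binom nu^{-1}\sum_{j\le u}\binom{n+1}{j}$. The expected number of $\ell\in\{0,\dots,n\}$ with $Z_{(0,\ell]}(x)=k$ is at most $E$ for every integer $k$, and equals $E$ if $0\le k\le N$. Moreover,
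\begin{equation}\label{Ebounds}
\frac{n+1}{N+1+\sqrt n}\le E\le\frac{n+1}{N+1},
\end{equation}
and $E\ge(n+1)/(N+2)$ if $u\le n/4$.
\end{lem}

\begin{IEEEproof}
Cut the word after position $\ell$. We have to count the pairs of words of total length $n$ with excesses $k$ and $N-k$. There are $\binom{|k|+2i}{i}$ words of excess $k$ and length $|k|+2i$. By \eqref{gf} the count is therefore $[z^r]F^{n-2r}/Q^2$, where $2r=n-|k|-|N-k|$. Here $r\le u$, with equality if $0\le k\le N$. Since
\[
\frac1Q=\frac{1+zF^2}{1-zF^2}=1+2\sum_{i\ge1}z^iF^{2i},
\]
a second use of \eqref{gf} gives
\begin{equation}\label{count}
[z^r]\frac{F^{n-2r}}{Q^2}=\binom nr+2\sum_{i\ge1}\binom n{r-i}=\sum_{j\le r}\binom{n+1}j .
\end{equation}
This proves the first assertion.

Let $Y$ take the value $i\in\{0,\dots,u\}$ with probability $p_i$ proportional to $\binom{n+1}{u-i}$. The telescoping sum $\sum_{j\le u}(n+1-2j)\binom{n+1}j=(n+1)\binom nu$ shows that
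\[
E=\frac{n+1}{N+1+2\,\Ex Y}.
\]
Multiply the relation $(n+2-u+i)p_{i+1}=(u-i)p_i$ by $i+1$ and sum over $i$. The result is $2\,\Ex[Y^2]+(N+2)\Ex Y=u$. Hence $0\le2\,\Ex Y\le\sqrt{2u}\le\sqrt n$. If $u\le n/4$, then also $2\,\Ex Y\le2u/(N+2)\le1$.
\end{IEEEproof}

\begin{lem}\label{bad}
Let $u<n/2$, $j\ge1$ and $g\le\beta j$. The expected number of indices of $x$ that have an adjacent interval of length $j$ and excess less than $g$ is at most
\[
\frac2\beta\exp\Bigl(-\frac{(\beta j-g)^2}{2j}\Bigr).
\]
\end{lem}

\begin{IEEEproof}
We may assume $j\le n$. Let $W=Z_{(n-j,n]}(x)$. The coordinates of $x$ are exchangeable. So the probability that $\ell$ is an index and $(\ell,\ell+j]$ has excess less than $g$ equals
\[
\Pr\bigl[Z_{(0,\ell]}(x)=v-u,\ W<g\bigr].
\]
For the interval $(\ell-j,\ell]$ the corresponding probability is
\[
\Pr\bigl[Z_{(0,\ell-j]}(x)=v-u-W,\ W<g\bigr].
\]
Condition on a value $W<g$. The first $n-j$ coordinates then form a uniform word of excess $N-W>\beta(n-j)$. In both cases, Lemma~\ref{visits} bounds the sum over $\ell$ of the conditional probabilities by $(n-j+1)/(N-W+1)\le1/\beta$. It remains to bound $\Pr[W<g]$ by \eqref{hoef}.
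\end{IEEEproof}

\subsection{Weights below $n/4$}

We need the following form of the ballot theorem \cite{DM}. In a uniform word of length $\ell\ge1$ and weight $i$, the probability that every nonempty prefix has more than three times as many zeros as ones is $\max\{0,1-4i/\ell\}$.

\begin{IEEEproof}[Proof of Theorem~\ref{quarter}, part 1)]
Call an index of $x$ \emph{good} if $Z_I(x)\ge|I|/2$ for every adjacent interval $I$. A word with a good index has no other index. Suppose that $x$ and $y$ have good indices $\ell<\ell'$. The interval $(\ell,\ell']$ is adjacent to both, so \eqref{near} gives
\[
\dist(x^{(\ell)},y^{(\ell')})\ge\dist(x,y).
\]
This also holds if $\ell=\ell'$. Thus $x\mapsto x^{(\ell)}$ takes the codewords that have a good index to a code of the same size, of constant weight $v$, and of distance at least $d$. By averaging, it suffices to bound from below the probability $P$ that a uniform word of weight $u\le w$ has a good index.

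Put $N=n-2u$, $k=v-u$ and $k'=N-k$, so that $k,k'\ge0$. An index splits the word into a left part of weight $i$ and length $k+2i$, and a right part of weight $i'=u-i$ and length $k'+2i'$. Let $\pi(k,i)=1-4i/(k+2i)$, with $\pi(0,0)=1$. As $u<n/4$, the numbers $\pi(k,i)$ and $\pi(k',i')$ are not both negative. So the product of their positive parts is at least their product. Applying the ballot theorem to the right part and to the reversed left part, we get
\[
\binom nuP\ge\sum_{i+i'=u}\binom{k+2i}{i}\pi(k,i)\binom{k'+2i'}{i'}\pi(k',i').
\]
By \eqref{gf},
\[
\sum_{i\ge0}\binom{k+2i}i\pi(k,i)z^i=\frac{F^k-4zF^{k+1}}{Q}=F^k\Bigl(2-\frac1Q\Bigr).
\]
Since $(2-1/Q)^2=1/Q^2-8zF/Q$, equations \eqref{gf} and \eqref{count} give
\[
\binom nuP\ge[z^u]\Bigl(\frac{F^N}{Q^2}-\frac{8zF^{N+1}}{Q}\Bigr)=\binom nuE-8\binom{n-1}{u-1}.
\]
In other words, $P\ge E-8u/n$. As $N\ge n/2$, Lemma~\ref{visits} yields
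\[
E\ge\frac{n+1}{N+2}=\frac nN-\frac{2n-N}{N(N+2)}\ge\frac nN-\frac6n .
\]
With $\rho=u/n$ we conclude that
\[
P\ge\frac1{1-2\rho}-8\rho-\frac6n=\frac{(1-4\rho)^2}{1-2\rho}-\frac6n\ge\Bigl(1-\frac{4w}n\Bigr)^2-\frac6n .
\]
This proves \eqref{ballotbound}.

Inequality \eqref{constant} is trivial if $w=0$. Otherwise $n>4$, and \eqref{ballotbound} and \eqref{knuth} give
\[
(1-4w/n)^2L(n,d,w)\le\bigl(1+6(n+1)/n\bigr)A(n,d,v)\le9A(n,d,v).
\]
\end{IEEEproof}

To keep almost all codewords, we protect nearby indices by a short tag, in the spirit of \cite{WIF}. Proposition~\ref{compress} makes room for the tag.

\begin{IEEEproof}[Proof of Theorem~\ref{quarter}, part 2)]
Put
\[
\Delta=\Bigl\lfloor\frac{\eps^3(v-w)}{100}\Bigr\rfloor,\qquad
q=e^{-2\Delta}+4\sum_{j\ge\Delta}e^{-\eps^2j/2}.
\]
For fixed $\eps$, the number $q$ decays exponentially in $v-w$. If $q>1/2$, then $v-w$ is bounded in terms of $\eps$, and the claim follows from \eqref{constant} for large $K_\eps$. So assume $q\le1/2$, which forces $\Delta\ge1$. It suffices to prove $A(n,d,v)\ge(1-q)L(n,d,w)$.

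Let $s=2\Delta$ and $m=\lceil16s/\eps^2\rceil$. Then $m+s\le33\Delta/\eps^2\le\eps(v-w)/3\le\eps n/6$. Consequently the numbers $n_1=n-s$, $w_1=w+m$ and $v_1=v-\Delta$ satisfy
\[
w_1\le(1/4-\eps/2)n_1,\qquad w_1\le v_1\le n_1/2 .
\]
Proposition~\ref{compress} provides a code of length $n_1$, distance at least $d$, weights at most $w_1$, and size at least $(1-e^{-2\Delta})L(n,d,w)$. Its words have $\beta\ge1/2+\eps$, and each has an index for the target weight $v_1$.

Discard a word if one of its indices has an adjacent interval $I$ with $|I|\ge\Delta$ and excess less than $|I|/2$. By Lemma~\ref{bad} with $g=j/2$, this has probability at most $4\sum_{j\ge\Delta}e^{-\eps^2j/2}$. After averaging, at least $(1-q)L(n,d,w)$ words remain.

Send a remaining word $x$, with first index $\ell$, to $(x^{(\ell)},t_\ell)$, where the tag $t_\ell$ is the word $1^\Delta0^\Delta$ shifted cyclically by $\ell$ places. The image has length $n$ and weight $v$. Consider two words whose first indices differ by $j$. If $j\ge\Delta$, their distance does not decrease, by \eqref{near}. If $j<\Delta$, the distance in the first $n_1$ coordinates decreases by at most $j$, while the tags are at distance $2j$. The images therefore form the required code.
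\end{IEEEproof}

\subsection{Arbitrary weights}

Above weight $n/4$ a typical interval has excess less than half its length, and \eqref{near} no longer helps. We use \eqref{far} instead, and take the indices from an arithmetic progression.

\begin{IEEEproof}[Proof of Theorem~\ref{all}]
Let $C$ attain $L(n,d,w)$. Put $N_0=n-2w$ and $R=\max\{N_0,d,\sqrt n\}$. For a codeword $x$ write $N=n-2\wt(x)$ and $\beta=N/n$. Call $x$ \emph{deep} if $N\ge20R$.

We first show that at most half of the codewords are deep. If there is a deep word, then $n\ge400$. Take disjoint sets $I_1,\dots,I_4$ of size $\lfloor n/4\rfloor\ge n/5$. By \eqref{hoef}, a deep word satisfies
\[
0.1N\le Z_{I_i}(x)\le0.35N\qquad(1\le i\le4)
\]
with probability at least $1-8e^{-N^2/(50n)}>1/2$. By averaging, we may assume that at least half of the deep words do so. Form their translates by $\one_{I_1},\dots,\one_{I_4}$. Each translate has total excess $N-2Z_{I_i}(x)\ge0.3N\ge N_0$, hence weight at most $w$. Translates by the same vector keep their distance. Translates by $\one_{I_i}$ and $\one_{I_j}$ with $i\ne j$ are at distance at least $d$, by \eqref{far} applied to $I_i\cup I_j$. We obtain a code with weights at most $w$ whose size is at least twice the number of deep words. The claim follows from the optimality of $C$.

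From now on we use only the codewords with $N_0\le N<20R$.

Suppose first that $N_0<R$. By Lemma~\ref{visits}, such a word has on average at least $(n+1)/(22R)$ indices. A uniform $\ell\in\{0,\dots,n\}$ is thus an index with probability at least $1/(22R)$. Averaging over the permutation and over $\ell$ gives $L(n,d,w)\le44R\,A(n,d,v)$. Either $R=d$, or $R=\sqrt n>N_0$ and then $R\le2\lambda$. So the bound holds in this case.

Suppose now that $N_0=R$. Put $\beta_0=N_0/n$ and
\[
\Delta=\bigl\lceil 2d/\beta_0+32/\beta_0^2\bigr\rceil .
\]
Call an index \emph{separated} if every adjacent interval whose length is a multiple of $\Delta$ has excess at least $d$. Since $N\ge\sqrt n$, the expected number of indices is at least $1/(3\beta)$, by \eqref{Ebounds}. For $j=i\Delta$ with $i\ge1$ we have $\beta j\ge2d$, and hence
\[
\frac{(\beta j-d)^2}{2j}\ge\frac{\beta^2j}{8}\ge4i .
\]
By Lemma~\ref{bad}, the expected number of separated indices is therefore at least
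\[
\frac1{3\beta}-\frac2\beta\sum_{i\ge1}e^{-4i}\ge\frac1{4\beta}\ge\frac1{80\beta_0}.
\]
Two separated indices of one word are incongruent modulo $\Delta$, because the interval between them has excess $0$. So a uniform residue class modulo $\Delta$ contains a separated index with probability at least $1/(80\beta_0\Delta)$.

Fix a permutation and a residue class for which at least this proportion of the words have a separated index $\ell$ in the class. Send each of these words $x$ to $x^{(\ell)}$. Words with equal indices keep their distance. Words with different indices end up at distance at least $d$, by \eqref{far}. Hence
\[
L(n,d,w)\le160\,\beta_0\Delta\,A(n,d,v).
\]
Finally, $\beta_0\Delta\le2d+33/\beta_0\le2d+66\lambda$, because $N_0\ge\sqrt n$.

For the lower bound, note that $A(n,2,w)=\binom nw$, and that the words of a given parity form a code of distance $2$. By \eqref{Ebounds},
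\[
L(n,2,w)\ge\frac12\sum_{j\le w}\binom nj\ge\frac14\sum_{j\le w}\binom{n+1}j\ge\frac\lambda8\binom nw .
\]
\end{IEEEproof}

\noindent\textit{Remark:} For fixed $d$, a factor of order $\lambda$ can also be deduced from the Johnson and Graham--Sloane bounds \cite{GS}, but with a constant that grows faster than exponentially in $d$. The dependence in Theorem~\ref{all} is linear.

\section{Concluding remarks}\label{concl}

Below relative weight $1/4$ we have shown, for every distance, that a positive rate increases strictly with the weight, and that $L(n,d,w)$ and $A(n,d,w)$ have the same order of magnitude. Above $1/4$ our results are partial. It remains open whether $a(\delta,\cdot)$ is strictly increasing on all of $[J(\delta),1/2]$, and whether Theorem~\ref{all} holds with $\lambda$ in place of $d+\lambda$.

The method of Proposition~\ref{compress} cannot settle the first question. It shortens almost all words of a given weight without reducing any distance, and this is impossible at weight $n/3$. Indeed, by considering a random partition of the coordinates into three equal parts, one sees that any set containing more than two thirds of the words of weight $n/3$ contains three with disjoint supports. Their mutual distances add up to $2n$, whereas for three words of length $n-1$ the sum is at most $2(n-1)$. We do not know whether such maps exist for relative weights between $1/4$ and $1/3$.

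\end{document}
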